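\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{microtype}
\usepackage[centering, includeheadfoot, hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\define}[1]{{\bfseries\itshape #1}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pos}{P}
\DeclareMathOperator{\Sos}{\Sigma}

\begin{document}

\title{Sums of squares and projection from a zero}
\author{Claude}
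\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and elementary proof of the theorem of Blekherman, Smith, and
  Velasco that characterizes varieties of minimal degree by the agreement of
  nonnegative quadratic forms with sums of squares.  The main step shows that a
  nonnegative quadratic form with a real zero on such a variety descends to the
  projection from that zero.  Both implications then follow by induction.  The
  argument needs only the basic properties of dimension and degree, together
  with the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
There is a familiar inductive reason why a nonnegative quadratic form on
$\RR^{n+1}$ is a sum of squares.  One subtracts a multiple of $x_0^2 + \dotsb +
x_n^2$ until a nontrivial zero appears, and what remains is a form in fewer
variables.  This paper shows that the same reasoning works on every variety of
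minimal degree.

A projective variety $X \subseteq \PP^n$ is nondegenerate when no hyperplane
contains it, and a nondegenerate irreducible variety has minimal degree when
$\deg(X) = 1 + \codim(X)$.  We reprove, in its full generality, the following
extension of Hilbert's theorem~\cite{Hil}, which is Theorem~1.1 in \cite{BSV}.

\begin{theorem}[Blekherman--Smith--Velasco]
  \label{thm:main}
  For a real irreducible nondegenerate variety $X \subseteq \PP^n$ whose real
  points are Zariski dense, the following are equivalent:
  \begin{enumerate}
  \item[(a)] each real quadratic form that is nonnegative on $X(\RR)$ is,
    modulo the ideal of $X$, a sum of squares of real linear forms;
  \item[(b)] $\deg(X) = 1 + \codim(X)$.
  \end{enumerate}
\end{theorem}

Our main contribution is the proof that (b) implies (a).  The earlier proofs
known to us all rest on the homological structure of the coordinate ring.  The
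original one in \cite{BSV} passes to dual cones, analyzes the extremal rays of
a spectrahedron, and finishes with a Koszul complex.  The one in \cite{BPSV}
follows Hilbert's topological method.  Both import two theorems about varieties
of minimal degree: they are arithmetically Cohen--Macaulay, and they lie on
exactly $\binom{\codim(X)+1}{2}$ independent quadrics.  A third proof, in
\cite{BSiV}, works with minimal free resolutions.  We use none of these tools,
nor the classification of varieties of minimal degree, nor even the closedness
of the cone of sums of squares.  Instead, we create a real zero and use
Lagrange multipliers to eliminate a variable (see Lemma~\ref{lem:descent}).
The quadrics needed for this step are produced directly from the hypothesis on
the degree (see Lemma~\ref{lem:quadrics}).  The heavier methods do yield more
than Theorem~\ref{thm:main}: \cite{BPSV} shows that $1 + \dim(X)$ squares
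suffice, and \cite{BSiV} covers reducible varieties.

For the implication from (a) to (b), projection is already an established
technique; see \cite{BIJV}, \cite{BSiV}, and Lecture~2 in \cite{BW}.  The
argument in \cite{BW}, the shortest that we know, reduces to a hypersurface.
It quotes a form of the trisecant lemma: in codimension at least two,
projection from a general point of $X$ lowers the degree by exactly one.  We
deduce this drop in degree from (a), so no general position theorem or Bertini
theorem enters the paper.  This half of our proof only streamlines known ideas.
In particular, the observations that (a) is inherited by projections and that
it forces quadrics to cut out $X(\RR)$ appear in \S3 of \cite{BSiV}.

The other half also has precursors.  Subtracting squares in order to gain zeroes
underlies the elementary treatments of ternary quartics in \cite{CL} and
\cite{XY}.  The dimension of the set of nonnegative forms vanishing at general
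points is compared with the projection from these points in \cite{BIJV}, and
the quadrics lost in a projection are the subject of \cite{BSSV}.  Projection
of a variety of minimal degree from the common zeroes of given linear forms is
used in \cite{BSVZ}.  We have not seen the descent at an arbitrary real zero
used to prove Theorem~\ref{thm:main}.

\subsection*{Contents of the Paper}

Section~\ref{sec:projection} contains all of the complex geometry.
Section~\ref{sec:separating} introduces the two cones and shows, in
Proposition~\ref{pro:onlyif}, that they differ unless the degree is minimal.
Section~\ref{sec:equality} establishes the converse in Proposition~\ref{pro:if}
and completes the proof of the theorem.

\section{Projections and Quadrics}
\label{sec:projection}

\noindent
This section tracks the degree and the quadratic equations of a variety under
projection from one of its points.  The statements are classical (cf.\
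\cite{EH} and \S5A in \cite{Mum}), but we prove them so that no theory of
varieties of minimal degree has to be assumed.

Let $X \subseteq \PP^n$ be an irreducible nondegenerate complex variety of
codimension $e$.  An $e$-plane is a linear subspace of dimension $e$, and a
property holds for a general member of an irreducible family if it holds on a
nonempty Zariski open subset.  Apart from elementary dimension theory, we use
three textbook facts.
\begin{itemize}
\item[(F1)] A general $e$-plane meets $X$ in exactly $\deg(X)$ points, and any
  $e$-plane that meets $X$ in a finite set does so in at most $\deg(X)$ points;
  see Lecture~18 in \cite{Har}.
\item[(F2)] For a dominant morphism between irreducible complex varieties of
  equal dimension, there is an integer $\delta \geq 1$ such that a general
  fiber has exactly $\delta$ points; see Proposition~7.16 in \cite{Har}.
\item[(F3)] If $e$ forms vanish on $X$ and have linearly independent
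  differentials at $p \in X$, then their common zero set coincides with $X$
  near $p$.  This is the Jacobian criterion; see \S1A in \cite{Mum}.
\end{itemize}

Assume that $n \geq 1$.  For $p \in X$, let $\pi_p \colon \PP^n \setminus \{p\}
\to \PP^{n-1}$ be the projection from $p$, and let $X_p$ be the Zariski closure
of $\pi_p(X \setminus \{p\})$.  Whenever we use coordinates, we arrange that $p
= [1:0:\dotsb:0]$, so that $\pi_p$ deletes $x_0$.  A form in $x_1, \dotsc, x_n$
vanishes on $X_p$ precisely when it vanishes on $X$, so $X_p$ is irreducible
and nondegenerate.  The cone over $X_p$ with apex $p$ is irreducible, has
dimension $1 + \dim(X_p)$, and contains $X$.  We call $p$ a \define{vertex} of
$X$ if this cone equals $X$.  Since $\dim(X_p) \leq \dim(X)$, the codimension
of $X_p$ is $e$ when $p$ is a vertex and $e-1$ otherwise.

The first lemma comes from counting the points on an $e$-plane through $p$.

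\begin{lemma}
  \label{lem:degree}
  Let $p \in X$.
  \begin{enumerate}
  \item[(i)] If $p$ is a vertex, then $\deg(X) = \deg(X_p)$.
  \item[(ii)] If $p$ is not a vertex, then there is an integer $\delta \geq 1$
    such that the line joining $p$ to a general point of $X$ meets $X$ in
    exactly $1 + \delta$ points, and $\deg(X) \geq 1 + \delta \deg(X_p)$.
  \item[(iii)] If $e \geq 1$ and $p$ is general, then $p$ is not a vertex and
    $\deg(X) = 1 + \delta \deg(X_p)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) A general $e$-plane $\Lambda$ misses $p$ and projects isomorphically onto
  a general $e$-plane in $\PP^{n-1}$.  This identifies $\Lambda \cap X$ with
  $\pi_p(\Lambda) \cap X_p$.

  (ii) By (F2), the fibers of $X \setminus \{p\} \to X_p$ over some nonempty
  open set $V \subseteq X_p$ have exactly $\delta$ points, which gives the
  first claim.  A general $(e-1)$-plane in $\PP^{n-1}$ misses $X_p \setminus V$
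  and meets $V$ in $\deg(X_p)$ points.  Hence, a general $e$-plane through $p$
  meets $X$ in exactly $1 + \delta \deg(X_p)$ points, and (F1) gives the
  inequality.

  (iii) As $X$ is not a linear subspace, it has points $a$ and $b$ spanning a
  line that is not contained in $X$.  The same is then true for $b$ and a
  general $p \in X$, so such a $p$ is not a vertex.  Next, let $U$ be a
  nonempty open set of $e$-planes that meet $X$ in exactly $\deg(X)$ points.
  Write one member of $U$ as the span of a point of $X$ and an $(e-1)$-plane
  $\Gamma$.  By openness, $\Gamma$ and a general $p \in X$ also span a member
  of $U$.  For such a $p$, a general $e$-plane through $p$ lies in $U$, so the
  number of points counted in (ii) is $\deg(X)$.
\end{proof}

\begin{corollary}
  \label{cor:minimal}
  We have $\deg(X) \geq 1 + e$.  If $X$ has minimal degree, then so does $X_p$
  for every $p \in X$.
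\end{corollary}

\begin{proof}
  The inequality is clear for $e = 0$.  For $e \geq 1$, some $p \in X$ is not a
  vertex, and induction on $e$ gives $\deg(X) \geq 1 + \deg(X_p) \geq 1 + e$
  for every such $p$.  Thus, $\deg(X) = 1 + e$ forces $\deg(X_p) = e = 1 +
  \codim(X_p)$.  Projection from a vertex changes neither the degree nor the
  codimension.
\end{proof}

A quadratic form that vanishes at $p$ can be written uniquely as $x_0 \ell +
g$, where $\ell$ and $g$ are forms in $x_1, \dotsc, x_n$.  The linear form
$\ell$ is its differential at $p$.  The next lemma supplies the constraints for
our Lagrange multipliers.

\begin{lemma}
  \label{lem:quadrics}
  If $X$ has minimal degree and $p \in X$ is not a vertex, then there are $e$
  quadratic forms that vanish on $X$ and have linearly independent
  differentials at $p$.
\end{lemma}

\begin{proof}
  We use induction on $e$, which is positive because every point of $\PP^n$ is
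  a vertex.  When $e = 1$, the variety $X$ is defined by one quadratic form
  $x_0 \ell + g$, and $\ell \neq 0$ because $p$ is not a vertex.

  Suppose that $e \geq 2$, and let $D$ be the vector space of differentials at
  $p$ of the quadratic forms vanishing on $X$.  Take a general point $a \in X$.
  Applying Lemma~\ref{lem:degree}(iii) to $X$ and to $X_p$, we see that $X_a$
  has codimension $e-1$ and $(X_p)_{\pi_p(a)}$ has codimension $e-2$.  The
  latter variety equals $(X_a)_{\pi_a(p)}$, because both are the projection of
  $X$ from the line through $a$ and $p$.  Hence, $\pi_a(p)$ is not a vertex of
  $X_a$.  By Corollary~\ref{cor:minimal} and induction, $e-1$ quadratic forms
  vanish on $X_a$ and have independent differentials at $\pi_a(p)$.  Pulling
  them back along $\pi_a$ shows that $D$ contains $e-1$ independent linear
  forms that vanish at $a$.

  In particular, $D$ contains a nonzero form $\ell$.  Since $X$ is
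  nondegenerate, we may repeat the previous paragraph with a general point $a$
  at which $\ell$ does not vanish.  The resulting $e-1$ forms together with
  $\ell$ are independent, so $\dim(D) \geq e$.
\end{proof}

\section{Separating the Two Cones}
\label{sec:separating}

\noindent
In this section, we prove that minimal degree is necessary.  The obstruction is
a real line that meets $X$, or one of its iterated projections, in a finite set
of at least three points.

From now on, $X$ is also \define{totally real}, meaning that $X(\RR)$ is
Zariski dense in $X$.  Under this hypothesis, irreducibility over $\RR$ and
over $\CC$ agree, because the real points of two distinct conjugate components
would lie in their intersection.  Moreover, if a complex form vanishes on $X$,
then so do its real and imaginary parts.  Let $R$ be the quotient of $\RR[x_0,
\dotsc, x_n]$ by the ideal of $X$, and consider the convex cones
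\begin{align*}
  \Pos_X &:= \{ f \in R_2 : \text{$f \geq 0$ on $X(\RR)$} \} \, , &
  \Sos_X &:= \{ h_1^2 + \dotsb + h_k^2 :
  \text{$k \geq 1$ and $h_1, \dotsc, h_k \in R_1$} \} \, .
\end{align*}
Signs are computed at real representatives in $\RR^{n+1}$.  The inclusion
$\Sos_X \subseteq \Pos_X$ is automatic, and condition (a) in
Theorem~\ref{thm:main} says that it is an equality.

For $p \in X(\RR)$, we choose real coordinates with $p = [1:0:\dotsb:0]$.  The
map $\pi_p$ preserves real points, so $X_p$ is totally real.  Its coordinate
ring is the subring of $R$ generated by $x_1, \dotsc, x_n$, which lets us
regard $\Pos_{X_p}$ and $\Sos_{X_p}$ as subsets of $R_2$.  The following
comparison is taken from Lecture~2 in \cite{BW}.

\begin{lemma}
  \label{lem:faces}
  For every $p \in X(\RR)$, we have
  \[
  \Sos_{X_p} = \{ f \in \Sos_X : f(p) = 0 \} \qquad \text{and} \qquad
  \Pos_{X_p} \subseteq \{ f \in \Pos_X : f(p) = 0 \} \, .
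  \]
\end{lemma}

\begin{proof}
  A sum $h_1^2 + \dotsb + h_k^2$ vanishes at $p$ exactly when each $h_j$ does,
  that is, when no $h_j$ involves $x_0$.  An element of $\Pos_{X_p}$ vanishes
  at $p$, and it is nonnegative at the other real points of $X$ because these
  project into $X_p(\RR)$.
\end{proof}

\begin{proposition}
  \label{pro:onlyif}
  If $\Pos_X = \Sos_X$, then $X$ has minimal degree.
\end{proposition}

\begin{proof}
  We use induction on $e$; the case $e = 0$ is trivial.  Since $X(\RR)$ is
  Zariski dense, Lemma~\ref{lem:degree}(iii) provides a real point $p$ that is
  not a vertex and satisfies $\deg(X) = 1 + \delta \deg(X_p)$.
  Lemma~\ref{lem:faces} gives $\Pos_{X_p} = \Sos_{X_p}$, so $\deg(X_p) = e$ by
  induction.  It remains to show that $\delta = 1$.

  Suppose that $\delta \geq 2$.  Joining $p$ to a general real point of $X$, we
  obtain a real line $L$ such that $L \cap X$ is a finite set of at least three
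  complex points.  Choose a real unit vector $v$ representing a point of $L
  \setminus X$.  Let $c$ be the maximum of $\langle x, v \rangle^2$ over the
  compact set of real unit vectors $x$ representing points of $X$, so that $c <
  1$.  The quadratic form
  \[
  f(x) := c \, \langle x, x \rangle - \langle x, v \rangle^2
  \]
  is nonnegative on $X(\RR)$.  By hypothesis, $f = h_1^2 + \dotsb + h_k^2 + q$
  for some real linear forms $h_j$ and some quadratic form $q$ vanishing on
  $X$.  Having three zeroes on $L$, the form $q$ vanishes on all of $L$.
  Therefore, we have $f(v) \geq 0$, which contradicts $f(v) = c - 1 < 0$.
\end{proof}

\section{Equality of the Two Cones}
\label{sec:equality}

\noindent
This section proves that minimal degree is sufficient.  The key point is that,
for these varieties, the inclusion in Lemma~\ref{lem:faces} is an equality at
every real point.

\begin{lemma}
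  \label{lem:descent}
  Assume that $X$ has minimal degree.  If $f \in \Pos_X$ vanishes at $p \in
  X(\RR)$, then $f \in \Pos_{X_p}$.
\end{lemma}

\begin{proof}
  Represent $f$ by $x_0 \ell + g$, where $\ell$ and $g$ are real forms in $x_1,
  \dotsc, x_n$.

  Suppose first that $p$ is a vertex.  If $y \in \RR^n$ represents a point of
  $X_p$, then $[s:y] \in X(\RR)$ for all $s \in \RR$.  Hence, we have $s \,
  \ell(y) + g(y) \geq 0$ for all $s$, which means that $\ell(y) = 0$ and $g(y)
  \geq 0$.  As $X_p$ is totally real and nondegenerate, we obtain $\ell = 0$
  and $f = g \in \Pos_{X_p}$.

  Suppose now that $p$ is not a vertex.  Among the real and imaginary parts of
  the forms in Lemma~\ref{lem:quadrics}, we can select real quadratic forms
  $q_i = x_0 \ell_i + g_i$, for $1 \leq i \leq e$, that vanish on $X$ and have
  independent differentials $\ell_1, \dotsc, \ell_e$.  Work in the affine chart
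  $x_0 = 1$, where $p$ is the origin.  By (F3) and the implicit function
  theorem, $X(\RR)$ is a smooth manifold near the origin with tangent space
  \[
  T := \{ y \in \RR^n : \ell_1(y) = \dotsb = \ell_e(y) = 0 \} \, .
  \]
  The function $\ell + g$ on this manifold has a minimum at the origin, so
  $\ell$ vanishes on $T$.  Thus, we have $\ell = \sum_i \lambda_i \ell_i$ for
  some $\lambda_i \in \RR$, and $f$ is also represented by
  \[
  h := x_0 \ell + g - \sum\nolimits_i \lambda_i q_i
  = g - \sum\nolimits_i \lambda_i g_i \in \RR[x_1, \dotsc, x_n] \, .
  \]

  We must still check that $h(y) \geq 0$ whenever $y \in \RR^n$ represents a
  point of $X_p$.  If $y \in T$, then $y = \gamma'(0)$ for a smooth curve
  $\gamma$ in $X(\RR)$ with $\gamma(0) = 0$, and
  \[
  h(y) = \lim_{s \to 0} s^{-2} \, h\bigl( \gamma(s) \bigr) \geq 0 \, .
  \]
  Otherwise, we have $\ell_i(y) \neq 0$ for some $i$.  On the open subset of
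  $X_p$ where $\ell_i \neq 0$, consider the morphism to $\PP^n$ given by
  $\rho(z) := [ - g_i(z)/\ell_i(z) : z_1 : \dotsb : z_n ]$.  The equation $q_i
  = 0$ says that $\rho\bigl( \pi_p(x) \bigr) = x$ for all $x \in X$ with
  $\ell_i(x) \neq 0$.  Hence, $\rho$ maps a Zariski dense subset of its domain,
  and therefore its whole domain, into $X$.  In particular, $\rho(y)$ is a real
  point of $X$, and evaluating $f$ there gives $h(y) \geq 0$.
\end{proof}

We can now repeat the argument from the opening paragraph of the paper.

\begin{proposition}
  \label{pro:if}
  If $X$ has minimal degree, then $\Pos_X = \Sos_X$.
\end{proposition}

\begin{proof}
  We use induction on $n$.  For $n = 0$, both cones consist of the nonnegative
  multiples of $x_0^2$.  Let $n \geq 1$ and $f \in \Pos_X$.  On the compact set
  $X(\RR)$, the function $f/(x_0^2 + \dotsb + x_n^2)$ attains its minimum $t
  \geq 0$ at some point $p$.  The element $f' := f - t \, (x_0^2 + \dotsb +
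  x_n^2)$ lies in $\Pos_X$ and vanishes at $p$, so $f' \in \Pos_{X_p}$ by
  Lemma~\ref{lem:descent}.  By Corollary~\ref{cor:minimal}, the induction
  hypothesis applies to $X_p \subseteq \PP^{n-1}$.  Therefore, we have $f' \in
  \Sos_{X_p} \subseteq \Sos_X$, and so $f \in \Sos_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Proposition~\ref{pro:onlyif} shows that (a) implies (b), and
  Proposition~\ref{pro:if} shows that (b) implies (a).
\end{proof}

To close, we follow the induction through Hilbert's exceptional case.

\begin{example}
  Ternary quartics in $u, v, w$ are the quadratic forms on the Veronese surface
  in $\PP^5$.  A nonnegative quartic that vanishes at $[1:0:0]$ contains none
  of the monomials $u^4$, $u^3 v$, $u^3 w$, so it is a quadratic form in $uv,
  uw, v^2, vw, w^2$.  These five monomials parametrize a cubic scroll in
  $\PP^4$, which is the first projection.  The second projection is a quadric
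  surface in $\PP^3$.  It is a cone when the second zero lies on the directrix
  line of the scroll, so vertices can arise even if the initial variety is
  smooth.  The third projection is either $\PP^2$ or a plane conic, and the
  fourth is $\PP^1$.
\end{example}

\raggedright

\end{document}
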